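\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mdeg}{\operatorname{mdeg}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Cosmetic surgeries and Seifert fibered homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the oriented knot complement conjecture for a large class of Seifert fibered homology spheres, including all those with positive Fintushel--Stern invariant. These manifolds therefore do not arise from purely cosmetic surgeries on any knot in any three-manifold, except in the trivial way. The main step is to show that a definite $2$--handle cobordism from such a manifold to itself cannot change the fundamental group.
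\end{abstract}

\section{Introduction}

Let $X$ be a compact oriented three-manifold bounded by a torus, and let $X(\alpha)$ be its Dehn filling along a slope $\alpha$. Two different slopes $\alpha,\beta$ are {\it purely cosmetic} if $X(\alpha)\cong X(\beta)$, where $\cong$ always denotes an orientation preserving homeomorphism. Gordon \cite{Gordon} conjectured that, when $X$ is irreducible and is not a solid torus, purely cosmetic slopes are related by a homeomorphism of $X$.

For the exterior of a knot in $S^3$, Gordon and Luecke \cite{GL} showed that neither slope can be the meridian. Ni and Wu \cite{NiWu}, building on \cite{Wu}, proved that the two slopes are opposite. Hanselman \cite{Hanselman} narrowed them down to $\pm2$ and $\pm1/n$, and Daemi, Lidman and Miller Eismeier \cite{DLME} excluded $\pm1/n$. A proof of the full conjecture for knots in $S^3$ is given in the recent preprint \cite{OpenAI}.

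For general $X$ one can organize the problem by the manifold $Y=X(\alpha)$ that is produced. This leads to the following conjecture \cite[Conjecture~6.2]{Gordon}, \cite[Problem~1.81 D]{Kirby}.

\begin{conj}[Oriented Knot Complement Conjecture]\label{conj:KC}
Let $K_1,K_2$ be knots in a closed oriented three-manifold $Y$, whose exteriors $X_1,X_2$ are irreducible and are not solid tori. If $X_1\cong X_2$, then an orientation preserving homeomorphism of $Y$ takes $K_1$ to $K_2$.
\end{conj}

Gainullin \cite{Gainullin} proved this for null-homologous knots in $L$--spaces, and Ravelomanana \cite{Rav} for knots in integral homology $L$--spaces. Lee \cite{Lee} proved it whenever $\pi_1(Y)$ is finite. The conjecture is also known for null-homotopic knots; see Daemi--Lidman \cite{DL} for the case of an additional hypothesis on $\pi_1(Y)$, and \cite[Section~1.2]{Lee} for the general case and further references. In aspherical homology spheres there are results on special kinds of knots, such as knots of genus at least two in $\Sigma(2,3,7)$ \cite{Gainullin}. As far as we know, the conjecture has not been established for any aspherical homology sphere.

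We establish it for many Seifert fibered ones. Let $a_1,\dots,a_n\ge2$ be pairwise coprime, where $n\ge3$, and put $a=a_1\cdots a_n$. There are unique integers $e$ and $0<b_i<a_i$ with
\begin{equation}\label{eq:e}
\sum_{i=1}^n\frac{b_i}{a_i}=e-\frac1a.
\end{equation}
The homology sphere $\Sigma(a_1,\dots,a_n)$ bounds a negative definite star-shaped plumbing with central weight $-e$. Its Fintushel--Stern invariant \cite{FS1} is $R=2e-3$, by \cite{NZ}. Let $d$ denote the Heegaard Floer correction term, and call a knot {\it trivial} if it bounds an embedded disk.

\begin{thm}\label{thm:Main}
Let $Y=\pm\Sigma(a_1,\dots,a_n)$, and assume that at least one of the following holds:

(a) $e\ge2$;

(b) $d(Y)\ne0$, and the primes $2,3,5$ do not divide three different $a_i$.

\noindent If $K\subset Y$ is a nontrivial knot and $r\ne\infty$, then $Y_r(K)\not\cong Y$. In particular, Conjecture~\ref{conj:KC} holds for $Y$.
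\end{thm}

\begin{rem}
Ni and Wu \cite[Section~3]{NiWu} asked which manifolds can result from purely cosmetic surgeries on knots in $S^3$, and ruled out the Seifert fibered rational homology spheres. Theorem~\ref{thm:Main} places no condition on the ambient manifold: if $X(\alpha)\cong X(\beta)\cong Y$ and $\alpha\ne\beta$, then $X$ is the connected sum of $Y$ and a solid torus.
\end{rem}

\begin{rem}
Condition (a) holds for all the manifolds $\Sigma(p,q,pqk-1)$. In general $e=\lceil\sum_{i<n}b_i/a_i\rceil$, so replacing $a_n$ by a number congruent to $-a_n$ modulo $a_1\cdots a_{n-1}$ replaces $e$ by $n-e$. Hence, for fixed $a_1,\dots,a_{n-1}$, condition (a) covers at least half of the possible residue classes of $a_n$. An example covered by (b) and not by (a) is $\Sigma(5,9,13)$, whose plumbing has intersection form $(-1)\oplus(-E_8)$.
\end{rem}

Theorem~\ref{thm:Main} rests on a four-dimensional statement. By a {\it definite self-cobordism} of $Y$ we mean an oriented four-manifold $W$ with $\partial W=-Y\sqcup Y$, which is obtained from $Y\times[0,1]$ by attaching $2$--handles only, and whose intersection form is definite.

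\begin{thm}\label{thm:Rigid}
Let $Y$ be as in Theorem~\ref{thm:Main}, and let $W$ be a definite self-cobordism of $Y$. Then the inclusion of each boundary component induces an isomorphism $\pi_1(Y)\to\pi_1(W)$.
\end{thm}

Since any number of handles is allowed, this also restricts cosmetic surgeries that do not return $Y$.

\begin{thm}\label{thm:Opposite}
Let $Y$ be as in Theorem~\ref{thm:Main}, and let $K_1,K_2$ be knots in $Y$, possibly equal. If $Y_{r_1}(K_1)\cong Y_{r_2}(K_2)$ for rational numbers $r_1<0<r_2$, then $K_1$ and $K_2$ are null-homotopic.
\end{thm}

\begin{rem}
We do not settle Conjecture~\ref{conj:KC} for all Seifert fibered homology spheres, and our method cannot do so. The manifold $\Sigma(2,3,7)$ is both $(-1)$--surgery on the right hand trefoil and $(+1)$--surgery on the figure-eight knot. It therefore has a simply connected definite self-cobordism with two handles, and the conclusion of Theorem~\ref{thm:Rigid} fails for it.
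\end{rem}

The idea of playing a monotone invariant against the definite trace of a cosmetic surgery appears in \cite{NiWu,DLME,Lee}. Stacking copies of a self-cobordism goes back to Taubes \cite{Taubes}. That gauge theory forces some irreducible $SU(2)$ representation to extend over a definite cobordism is known from the work of Taubes, Fintushel--Stern \cite{FS2} and Daemi \cite{Daemi}. Such a representation may have a large kernel. Our contribution is to pass from this one representation to the whole fundamental group, using the definiteness of finite covers.

The paper is organized as follows. In Section~\ref{sect:Covers} we attach a quotient $\Pi$ of $\pi_1(Y)$ to a definite self-cobordism, and derive two homological constraints on it. In Section~\ref{sect:Inst} we find a representation of $\Pi$ with infinite image. Theorem~\ref{thm:Rigid} is proved in Section~\ref{sect:Group}, and Theorem~\ref{thm:Main} in Section~\ref{sect:Main}. Section~\ref{sect:App} contains the proof of Theorem~\ref{thm:Opposite} and two corollaries.

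\section{Definite self-cobordisms and their covers}\label{sect:Covers}

\subsection{The infinite stack}

In this section $Y$ is any integral homology sphere, $G=\pi_1(Y)$, and $W$ is a definite self-cobordism of $Y$ with $m$ handles. Turning $W$ upside down, we see that it also consists of $2$--handles relative to its other end. The boundary $-Y\sqcup Y$ is unchanged when the orientation is reversed. So we may assume that $W$ is negative definite, and we may still orient $Y$ as we please.

Let $M$ be the closed manifold obtained by gluing the two ends of $W$. Its signature is $-m$. It has an infinite cyclic cover
$$M_\infty=\cdots\cup W_{-1}\cup W_0\cup W_1\cup\cdots,$$
where each $W_j$ is a copy of $W$. Identify $Y$ with $W_{-1}\cap W_0$, and let
$$\Pi=\pi_1(M_\infty),\qquad N=\ker(G\to\Pi).$$
The group of either end of $W$ surjects onto $\pi_1(W)$. By van Kampen's theorem, $G$ surjects onto the group of
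$$V_k=W_{-k}\cup\cdots\cup W_{k-1}$$
for every $k\ge1$. Let $N_k$ be the kernel. Then $N$ is the increasing union of the $N_k$, and $\Pi=G/N$ is finitely generated and perfect. Moreover $\pi_1(M)=\Pi\rtimes_t\Z$ for an automorphism $t$ of $\Pi$, which we call the {\it monodromy}.

The outgoing end of $W_{-1}$ and the incoming end of $W_0$ are both $Y$. Thus Theorem~\ref{thm:Rigid} will follow once we show that $N=1$.

\subsection{Two consequences of definiteness}

\begin{lem}\label{lem:H1}
If $G_0\subset G$ is a subgroup of finite index containing $N$, then the image of $N$ in $H_1(G_0;\Q)$ is zero.
\end{lem}
\begin{proof}
It suffices to prove this for a smaller such subgroup. Since $\Pi$ is finitely generated, we may assume that $\Pi_0=G_0/N$ is characteristic in $\Pi$. Let $D$ be its index. The subgroup $\Pi_0\rtimes\Z$ defines a $D$--fold cover $\widetilde M$ of $M$. It is obtained by gluing the ends of a $D$--fold cover $\widetilde W$ of $W$, and both ends are connected. By Novikov additivity and the multiplicativity of the signature,
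$$\operatorname{sig}(\widetilde W)=\operatorname{sig}(\widetilde M)=-Dm.$$

Let $\widetilde Y$ be either end of $\widetilde W$. The image of $H_2(\widetilde Y;\Q)$ lies in the radical of the intersection form of $\widetilde W$. So this form descends to the image of
$$H_2(\widetilde W;\Q)\to H_2(\widetilde W,\widetilde Y;\Q)\cong\Q^{Dm}.$$
The form has rank at least $Dm$, so this map is onto. The exact sequence of the pair shows that $H_1(\widetilde Y;\Q)\to H_1(\widetilde W;\Q)$ is an isomorphism.

The cover of $M_\infty$ with group $\Pi_0$ is an infinite stack of copies of $\widetilde W$. By the Mayer--Vietoris sequence, $H_1(G_0;\Q)\to H_1(\Pi_0;\Q)$ is an isomorphism. The lemma follows because $N$ is trivial in $\Pi_0$.
\end{proof}

\begin{lem}\label{lem:H2}
Let $F$ be a group with $H_*(F;\Q)\cong H_*(S^2;\Q)$ and with $H_2(F;\Z)$ finitely generated. Suppose that $\theta\colon\Pi\to F$ is an epimorphism whose kernel is preserved by the monodromy. Then $\theta$ lifts to every central extension of $F$ by $\Z$.
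\end{lem}
\begin{proof}
Let $c\in H^2(F;\Z)$ classify the extension. We must show that $\theta^*c=0$. As $\Pi$ is perfect, $H^2(\Pi;\Z)=\operatorname{Hom}(H_2(\Pi),\Z)$ injects into $H^2(\Pi;\Q)$. So we may use rational coefficients.

The monodromy induces an automorphism $\psi$ of $F$, which acts on $H^2(F;\Q)$ by $\pm1$. Let $E=F\rtimes_{\psi^2}\Z$. By the Wang sequence, $c$ extends to a class $\bar c\in H^2(E;\Q)$, and $H^4(E;\Q)=0$. In particular $\bar c^{\,2}=0$.

Let $M_2$ be the double cover of $M$ made of two copies of $W$. Then $\theta$ extends to a map from $\pi_1(M_2)=\Pi\rtimes_{t^2}\Z$ to $E$. The pullback of $\bar c$ to $H^2(M_2;\Q)$ has square zero. Since $Y$ is a homology sphere, $M_2$ is definite, so this pullback vanishes. The group $H^2(\pi_1(M_2);\Q)$ injects into $H^2(M_2;\Q)$, so $\bar c$ already vanishes on $\pi_1(M_2)$. Restricting to $\Pi$ gives $\theta^*c=0$.
\end{proof}

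\section{Instantons and representations}\label{sect:Inst}

\subsection{Daemi's invariant}

We recall the invariant $\Gamma_Y(1)\in(0,\infty]$ of an integral homology sphere $Y$ from \cite{Daemi}. The Chern--Simons functional $\operatorname{CS}$ is normalized to take values in $\R/\Z$.

Given a small admissible perturbation, Floer's complex $(C_*(Y),\partial)$ is generated over a Novikov field by the irreducible critical points. Each instanton is counted with the Novikov variable raised to its topological energy. The smallest exponent occurring in an element is denoted by $\mdeg$. Counting trajectories that end at the trivial connection gives a map $D_1$ from $C_*(Y)$ to the Novikov field. Then $\Gamma_Y(1)$ is the limit, as the perturbation tends to zero, of
$$\inf\{\mdeg(D_1\xi)-\mdeg(\xi)\ |\ \partial\xi=0,\ D_1\xi\ne0\}.$$
A negative definite cobordism $V$ between homology spheres, with $H_1(V;\Z)=0$, induces a chain map $\varphi$ by counting instantons on $V$. For every cycle $\xi$ it satisfies
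\begin{equation}\label{eq:D1}
D_1\varphi(\xi)=\pm D_1(\xi).
\end{equation}

The following statements are contained in Theorems 3, 5 and 6 of \cite{Daemi}.

\begin{thm}[Daemi]\label{thm:Daemi}
(i) Suppose that $\Gamma_Y(1)<\infty$, and that $V$ is a negative definite cobordism from $Y$ to $Y$ with $b_1(V)=0$. Then $\pi_1(V)$ has a nontrivial representation in $SU(2)$.

(ii) If $Y$ bounds a negative definite four-manifold whose intersection form is not diagonalizable over $\Z$, then $\Gamma_Y(1)<\infty$.

(iii) If $Y=\Sigma(a_1,\dots,a_n)$ and $R>0$, then $\Gamma_Y(1)=\frac1{4a}$.
\end{thm}

In the situation of (iii) we need to know the Chern--Simons invariant of the representation in (i). This comes from keeping track of the energy in Daemi's argument.

\begin{lem}\label{lem:CS}
Let $Y=\Sigma(a_1,\dots,a_n)$ with $R>0$, and let $V$ be a negative definite cobordism from $Y$ to $Y$ with $H_1(V;\Z)=0$. Then $V$ carries a flat $SU(2)$ connection whose restriction to the outgoing end has $\operatorname{CS}=\frac1{4a}$.
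\end{lem}
\begin{proof}
Take a sequence of admissible perturbations, on $V$ and on its ends, tending to zero. For each of them choose a cycle $\xi$ on the incoming end with $D_1\xi\ne0$ and
$$\mdeg(D_1\xi)-\mdeg(\xi)\le\tfrac1{4a}+o(1).$$
Consider the lowest order term on the left side of (\ref{eq:D1}). It provides an instanton $A$ on $V$, asymptotic to an irreducible critical point $\beta$ on the outgoing end, and a trajectory $B$ from $\beta$ to the trivial connection. Their topological energies satisfy
$$\mathcal E(A)+\mathcal E(B)\le\tfrac1{4a}+o(1).$$

The trivial connection is isolated and nondegenerate, so $\mathcal E(B)$ is bounded below by a positive constant once the perturbation is small; compare \cite[Theorem~2]{Daemi}. Modulo $\Z$, the number $\mathcal E(B)$ equals $\operatorname{CS}(\beta)$, which is within $o(1)$ of the Chern--Simons invariant of a flat connection on $Y$. All such invariants are multiples of $\frac1{4a}$ \cite{FS2}. Hence $\mathcal E(B)\ge\frac1{4a}-o(1)$. Since $\mathcal E(A)\ge-o(1)$, we get
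$$\mathcal E(A)\to0,\qquad \operatorname{CS}(\beta)\to\tfrac1{4a}.$$

The topological energy of $A$ is at least $-o(1)$ on the compact part $V$ and on each of the two cylindrical ends. So it tends to zero on each of these three pieces. By Uhlenbeck compactness, a subsequence of the connections $A$ converges, up to gauge and on compact sets, to a flat connection. The energy on the outgoing end is $\operatorname{CS}(A|_Y)-\operatorname{CS}(\beta)$ modulo $\Z$, so the limit has $\operatorname{CS}=\frac1{4a}$ there.
\end{proof}

\subsection{A representation with infinite image}

\begin{prop}\label{prop:Infinite}
Let $Y\ne\pm\Sigma(2,3,5)$ be as in Theorem~\ref{thm:Main}, and let $W$ be a definite self-cobordism of $Y$. Then $\Pi$ has an irreducible representation in $SU(2)$ with infinite image.
\end{prop}
\begin{proof}
Orient $Y$ as the boundary of its negative definite plumbing, and $W$ so that it is negative definite. The sets
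$$\{\rho\in\operatorname{Hom}(G,SU(2))\ |\ \rho(N_k)=1\}$$
form a decreasing sequence of real algebraic sets, so they are eventually constant. Fix $k$ in the stable range. Then every $SU(2)$ representation of $\pi_1(V_k)=G/N_k$ factors through $\Pi$. Note that $V_k$ is negative definite and $H_1(V_k;\Z)=0$.

The image of a nontrivial representation of $G$ is perfect, so the representation is irreducible. If the image is finite, it is the binary icosahedral group, of order $120$.

In case (a), Lemma~\ref{lem:CS} gives a representation $\rho$ of $\pi_1(V_k)$ with $\operatorname{CS}=\frac1{4a}$ on one end. If its image were finite, it would become trivial on a $120$--fold cover of that end, and $120/4a$ would be an integer. This is impossible since $a>30$.

In case (b), let $s$ be the rank of the plumbing lattice. By \cite[Corollary~1.5]{OSzPlumb}, $d(Y)$ is the maximum of $(c^2+s)/4$ over its characteristic vectors $c$. This maximum is zero for a diagonal lattice, so the lattice is not diagonalizable. By Theorem~\ref{thm:Daemi}, $\pi_1(V_k)$ has a nontrivial representation. If its image were finite, $G$ would surject onto $A_5$. The fiber is central and would be killed. Thus $A_5$ would be generated by $n$ elements with product $1$, whose orders divide $a_1,\dots,a_n$ respectively. At least three of them are nontrivial, as $A_5$ is not cyclic. Their orders are pairwise coprime, so they are $2,3,5$. This contradicts (b).
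\end{proof}

\section{The fundamental group of the cobordism}\label{sect:Group}

The group of $Y=\Sigma(a_1,\dots,a_n)$ is
$$G=\langle x_1,\dots,x_n,h\ |\ h\text{ central},\ x_i^{a_i}=h^{b_i},\ x_1\cdots x_n=h^e\rangle.$$
Its quotient by $\langle h\rangle$ is the orbifold group
$$T(a_1,\dots,a_n)=\langle x_1,\dots,x_n\ |\ x_i^{a_i}=1,\ x_1\cdots x_n=1\rangle.$$
We use the same notation when some entries equal $1$; such entries can be deleted.

Suppose that the entries are pairwise coprime and the orbifold group is infinite. Then it is a cocompact Fuchsian group of genus zero. It is centerless and Hopfian, and it has the rational homology of $S^2$. Each of its torsion elements is conjugate to a power of some $x_i$. The group of the corresponding homology sphere is a torsion-free central extension of it by $\Z$.

The next proposition does not use hypothesis (a) or (b).

\begin{prop}\label{prop:Boot}
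Let $W$ be a definite self-cobordism of $Y=\Sigma(a_1,\dots,a_n)$. If $\Pi/\langle h\rangle$ has arbitrarily large finite quotients, then $N=1$.
\end{prop}
\begin{proof}
Let $a_i'$ be the least common multiple of the orders of $x_i$ in the finite quotients of $\Pi/\langle h\rangle$. It divides $a_i$. Let
$$F=T(a_1',\dots,a_n'),$$
and let $\theta\colon G\to F$ be the natural map. Every finite quotient of $\Pi/\langle h\rangle$ is a quotient of $F$, so $F$ is infinite.

\vspace{4pt}\noindent{\bf Step 1.} {\it The map $\theta$ factors through $\Pi$.}

Choose a finite quotient $Q$ of $\Pi/\langle h\rangle$ in which $x_i$ has order exactly $a_i'$ for every $i$. The kernel $S_0$ of $F\to Q$ is torsion-free, so it is the group of a closed orientable surface. Define
$$S_{j+1}=\ker\big(S_j\to H_1(S_j;\Z/2)\big),\qquad G_j=\theta^{-1}(S_j).$$
We have $N\subset G_0$. Suppose that $N\subset G_j$. By Lemma~\ref{lem:H1}, $N$ is trivial in $H_1(G_j;\Q)$, so $\theta(N)$ is trivial in $H_1(S_j;\Q)$. Since $H_1(S_j;\Z)$ is torsion-free, it follows that $N\subset G_{j+1}$. Surface groups are residually finite $2$--groups, so $\bigcap_jS_j=1$. Hence $\theta(N)=1$.

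\vspace{4pt}\noindent{\bf Step 2.} {\it The kernel of $\Pi\to F$ is preserved by the monodromy.}

It is enough to show that every epimorphism $\theta'\colon G\to F$ has the same kernel as $\theta$. Since $F$ is centerless, $\theta'(h)=1$. So the order of $\theta'(x_i)$ divides $a_i$. This order also divides some $a_l'$, so by coprimality it divides $a_i'$. Thus $\theta'$ is the composite of $\theta$ with a surjection $F\to F$. This surjection is an automorphism, because $F$ is Hopfian.

\vspace{4pt}\noindent{\bf Step 3.} {\it Lifting $\theta$.}

Let $G'=\pi_1(\Sigma(a_1',\dots,a_n'))$, a central extension of $F$ by an infinite cyclic group $\langle h'\rangle$. By Steps 1 and 2 and Lemma~\ref{lem:H2}, there is a lift
$$\vartheta\colon G\to G'$$
of $\theta$ with $\vartheta(N)=1$. Clearly $\vartheta(h)\in\langle h'\rangle$. If $\vartheta(h)$ were trivial, the image of $\vartheta$ would be generated by the torsion elements $\vartheta(x_i)$. As $G'$ is torsion-free, this image would be trivial, whereas it surjects onto $F$. So $\vartheta(h)$ has infinite order.

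\vspace{4pt}\noindent{\bf Step 4.} {\it $a_i'=a_i$ for all $i$.}

Let $H=G'/\langle\vartheta(h)\rangle$. Finitely generated subgroups of $G'$ are separable by Scott's theorem \cite{Scott}, so $H$ is residually finite. The map $\vartheta$ induces a homomorphism $\Pi/\langle h\rangle\to H$.

Suppose that $\vartheta(x_i)^j=\vartheta(h)^l$. Taking $a_i$-th powers gives $jb_i=la_i$. Since $\gcd(a_i,b_i)=1$, we see that $a_i$ divides $j$. So $x_i$ has order $a_i$ in $H$, hence also in some finite quotient of $H$. By the definition of $a_i'$, we have $a_i'=a_i$.

\vspace{4pt}
It follows that $\ker\theta=\langle h\rangle$. By Step 3, $\vartheta$ is injective on this subgroup, so $\vartheta$ is injective. As $\vartheta(N)=1$, we conclude that $N=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Rigid}]
Suppose first that $Y\ne\pm\Sigma(2,3,5)$, and let $\rho$ be the representation in Proposition~\ref{prop:Infinite}. It is irreducible, so $\rho(h)=\pm1$. Hence $\Pi/\langle h\rangle$ surjects onto an infinite finitely generated subgroup of $SO(3)$. Such a group is residually finite by Malcev's theorem, so it has arbitrarily large finite quotients. Proposition~\ref{prop:Boot} gives $N=1$.

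If $Y=\pm\Sigma(2,3,5)$, every nontrivial representation of $G$ in $SU(2)$ is faithful. Theorem~\ref{thm:Daemi} then shows that $N_k=1$ for all $k$.
\end{proof}

\section{Proof of the main theorem}\label{sect:Main}

Let $K\subset Y$ be a knot with exterior $X$, meridian $\mu$ and Seifert longitude $\lambda$. Normal closures in $\pi_1(X)$ are denoted by $\ncl{\ }$. Theorem~\ref{thm:Rigid} will reduce Theorem~\ref{thm:Main} to null-homotopic knots. As mentioned in the introduction, this case is known. For completeness we prove the version that we need, by adapting the argument of Kronheimer and Mrowka \cite{KMSU2}.

\begin{prop}\label{prop:Null}
Let $Y$ be a Seifert fibered homology sphere with infinite fundamental group $G$, and let $q\ne0$. If $\ncl{\mu}=\ncl{\mu\lambda^q}=\ncl{\mu,\lambda}$, then $K$ is trivial.
\end{prop}
\begin{proof}
Replacing $\lambda$ by its inverse if necessary, assume $q>0$. Let $L=\ncl\mu$. We first show that
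\begin{equation}\label{eq:Comm}
\lambda\in[L,L].
\end{equation}
The knot $K$ lifts to a link in the contractible universal cover of $Y$, and $L$ is the group of its exterior. So $L/[L,L]$ is the free $\Z[G]$--module generated by $\mu$. Write $\lambda=\Lambda\mu$ in this module. The coefficients of $\Lambda$ are linking numbers, so $\Lambda$ is invariant under $g\mapsto g^{-1}$. Their sum is zero, since $\lambda$ is null-homologous in $X$.

As $\mu\lambda^q$ normally generates $L$, the element $1+q\Lambda$ has a left inverse in $\Z[G]$. The group $G$ is left-orderable \cite{BRW}, which forces $1+q\Lambda=\pm g$ for some $g\in G$. Symmetry gives $g^2=1$, so $g=1$, and the sum of the coefficients shows that the sign is positive. Hence $\Lambda=0$, proving (\ref{eq:Comm}).

Regard $SU(2)$ as the unit quaternions. Let $S\subset\R^2$ be the set of pairs $(x,y)$ for which some $\rho\colon\pi_1(X)\to SU(2)$ has $\rho(\mu)=\exp(ix)$ and $\rho(\lambda)=\exp(iy)$. It is closed, and invariant under $2\pi\Z^2$ and under negation. Multiplying $\rho$ by the nontrivial map $\pi_1(X)\to\{\pm1\}$ shows that it is also invariant under translation by $(\pi,0)$. Our hypothesis then gives:

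(1) if $(x,y)\in S$, and $x\in\pi\Z$ or $x+qy\in2\pi\Z$, then $y\in2\pi\Z$.

\noindent A fixed element $\nu\in L$ is a product of conjugates of $\mu^{\pm1}$, so $|\rho(\nu)-1|\le C_\nu|x|$ for a constant $C_\nu$ independent of $\rho$. Unit quaternions satisfy $|[u,v]-1|\le2|u-1||v-1|$. So (\ref{eq:Comm}) gives a constant $C$ such that:

(2) if $(x,y)\in S$ and $|y|\le\pi$, then $|y|\le Cx^2$.

For small $\delta>0$, consider the polygonal path with vertices
$$(0,\pi),\quad(0,2\pi-\delta),\quad(q\delta,2\pi-\delta),\quad(\pi,2\pi-\pi/q),\quad(\pi,\pi).$$
Its second edge misses $S$ by (2), as soon as $Cq^2\delta<1$. The other edges lie on the lines $x=0$, $x+qy=2\pi q$ and $x=\pi$, and have $0<y<2\pi$. They miss $S$ by (1). The coordinate $x$ is nondecreasing along the path, so we can approximate the path by a graph. This gives a smooth, odd, $2\pi$--periodic function $f$ such that the curve $y=\pi+f(x)$ misses $S$.

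Let $w$ be the nontrivial $SO(3)$ bundle on $Y_0(K)$. By Floer's observation, as presented in \cite[Section~2]{KMSU2}, there is a holonomy perturbation, supported in the surgery solid torus, whose critical points correspond to the representations of $\pi_1(X)$ lying over $y=\pi+f(x)$. There are none, so the instanton homology $I^w(Y_0(K))$ is zero.

Now assume that $K$ is nontrivial, and use complex coefficients. Write $Y_0(K)=Z\#Z'$, where $Z$ is prime with $b_1(Z)=1$ and $Z'$ is a homology sphere. Hom and Lidman \cite{HL} proved that zero-surgery on a nontrivial null-homotopic knot in an irreducible rational homology sphere has no $S^1\times S^2$ summand. So $Z$ is irreducible, and $I^w(Z)\ne0$ by \cite[Theorem~7.21]{KMSut}.

For a nontrivial admissible bundle, $I^w$ vanishes if and only if the framed group $I^\#(\,\cdot\,;w)$ does; see \cite[Theorem~1.3]{Scaduto}. The framed groups satisfy a K\"unneth formula, and $I^\#(Z')$ has Euler characteristic $1$ \cite{Scaduto}. Thus
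$$I^\#(Y_0(K);w)\simeq I^\#(Z;w)\otimes I^\#(Z')\ne0.$$
Hence $I^w(Y_0(K))\ne0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
The case $Y=\pm\Sigma(2,3,5)$ is in \cite{Gainullin,Rav}, so we assume that $\pi_1(Y)$ is infinite. Suppose that $Y_r(K)\cong Y$ with $r\ne\infty$. Then $r=1/q$ for a nonzero integer $q$, because $Y$ is a homology sphere.

Take $|q|$ parallel copies of $K$ with pairwise linking numbers zero. Attach a $2$--handle to $Y\times[0,1]$ along each of them, with framing $\operatorname{sign}(q)$. The result is a definite cobordism $W$ from $Y$ to $Y_{1/q}(K)\cong Y$, and
$$\pi_1(W)=\pi_1(X)/\ncl{\mu,\lambda}.$$
The groups of its ends are $\pi_1(X)/\ncl\mu$ and $\pi_1(X)/\ncl{\mu\lambda^q}$. By Theorem~\ref{thm:Rigid}, these three normal subgroups coincide. So $K$ is trivial by Proposition~\ref{prop:Null}.

Finally, let $K_1,K_2$ be as in Conjecture~\ref{conj:KC}; in particular they are nontrivial. An orientation preserving homeomorphism $X_2\to X_1$ takes the meridian of $K_2$ to a slope $r$ with $Y_r(K_1)\cong Y$. Hence $r=\infty$, and the homeomorphism extends to a homeomorphism $(Y,K_2)\to(Y,K_1)$.
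\end{proof}

\section{Slopes of opposite signs and crossing changes}\label{sect:App}

\begin{proof}[Proof of Theorem~\ref{thm:Opposite}]
Expand $-r_1$ as a continued fraction
$$-r_1=c_1-\cfrac1{c_2-\cfrac1{\ddots-\cfrac1{c_l}}}\,,\qquad c_1\ge1,\quad c_2,\dots,c_l\ge2.$$
Attach $2$--handles along $K_1$ and a chain of meridians, with framings $-c_1,\dots,-c_l$. This gives a negative definite cobordism from $Y$ to $Y_{r_1}(K_1)$. In the same way, $r_2$ gives a positive definite cobordism from $Y$ to $Y_{r_2}(K_2)$.

Reverse the orientation of the second cobordism, and glue it to the first along the rational homology sphere $Y_{r_1}(K_1)\cong Y_{r_2}(K_2)$. We get a negative definite self-cobordism $W$ of $Y$. The knot $K_1$ in one end and the knot $K_2$ in the other both bound disks in $W$. By Theorem~\ref{thm:Rigid}, they are null-homotopic in $Y$.
\end{proof}

\begin{cor}
A knot in the Poincar\'e sphere which is not null-homotopic has no purely cosmetic surgeries.
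\end{cor}
\begin{proof}
Neither slope of a purely cosmetic pair can be $0$, for homological reasons, or $\infty$, by Theorem~\ref{thm:Main}. Wu \cite{Wu} proved that purely cosmetic slopes on a nontrivial knot in an integral homology $L$--space cannot have the same sign. Slopes of opposite signs are excluded by Theorem~\ref{thm:Opposite}.
\end{proof}

Every Seifert fibered homology sphere is the double branched cover of a Montesinos knot of determinant one. So Theorem~\ref{thm:Main} also gives cases of the Cosmetic Crossing Conjecture \cite[Problem~1.58]{Kirby} beyond the knots with $L$--space double branched covers treated in \cite{LM,Lee}.

\begin{cor}
Let $J\subset S^3$ be a knot whose double branched cover $Y$ is as in Theorem~\ref{thm:Main}. Then every crossing change which preserves the isotopy class of $J$ is nugatory.
\end{cor}
\begin{proof}
The crossing arc lifts to a knot $K\subset Y$. By the Montesinos trick, a surgery on $K$ at distance two from the meridian yields $Y$, with the same orientation. So $K$ is trivial by Theorem~\ref{thm:Main}. Lidman and Moore \cite[Proposition~3.3]{LM} showed that the crossing is then nugatory.
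\end{proof}

\end{document}
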